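\documentclass[aps,prx,reprint]{revtex4-2}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathbb I}
\newcommand{\EE}{\mathbb E}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}

\begin{document}

\title{Fisher-Information Capacity of Erasure-Prone Quantum Memories for
Astronomical Interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A memory-assisted optical interferometer must hold the coherence of weak
starlight in a limited number of imperfect cells. Number-conserving
scrambling was recently shown to protect one stored mode against flagged
erasure, but with less information per cell than uncoded storage. We find the
optimal information per cell. Let \(\epsilon\) be the mean photon number per
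mode, \(\ell=\log_2(1/\epsilon)\), and \(p\) the erasure probability. In units
of the Fisher information of one photon, the optimum is
\([2(1-2p)+o(1)]/\ell\) for \(p<1/2\), \(\ell^{-2+o(1)}\) at \(p=1/2\), and
\(2^{-\Theta(\sqrt\ell)}\) for \(1/2<p<1\). Uncoded storage gives
\((1-p)^2 2^{-\ell}\). Coding therefore wins by a factor
\(\epsilon^{-1+o(1)}\) at every \(p<1\), even where the quantum capacity of
the cells is zero. The upper bounds cover all local encoders and all joint
measurements of the exact thermal source. The lower bounds are attained by
\(U(1)\)-covariant encoders and recoveries, and they also hold for a fixed
Gottesman--Jennewein--Croke receiver. An explicit five-cell code beats five
bare cells for \(p\leq0.2\). We also obtain the optimal constant in the
channel-to-Fisher-information bound for the visibility.
\end{abstract}

\maketitle

\section{Introduction}

An optical interferometer learns about a source from the complex visibility
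\(g\) of the light at two apertures. That light is faint, with a mean photon
number \(\epsilon\ll1\) per temporal mode. Local measurements then give
Fisher information of order \(\epsilon^2\) per mode~\cite{Tsang}, while the
entanglement-assisted receiver of Gottesman, Jennewein, and Croke (GJC) gives
order \(\epsilon\)~\cite{GJC,Zhang}. Quantum memories allow the nonlocal
measurement to be postponed, as has now been
demonstrated~\cite{Stas}. Memory cells, however, are scarce, and they fail.

Khabiboulline \textit{et al.} addressed scarcity by writing the arrival time
of a photon into about \(\log_2(1/\epsilon)\) qubits~\cite{Khab}, a scheme
that current designs continue to use~\cite{Chahine}. Huang, Brennen, and
Ouyang addressed failure with quantum error correction~\cite{Huang}.
Sheng~\cite{Sheng} added the requirement that encoding and recovery respect
photon-number symmetry, under which correction can only be
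approximate~\cite{Faist,Kong}. That work bounds the change of the receiver's
Fisher information by the diamond error of the recovered channel, and it
evaluates five-cell scrambling codes under flagged erasure. Those codes did
not beat five parallel bare cells at any tested erasure probability, and
higher-rate designs were left open. A sequel~\cite{Sheng2} found the optimal
covariant error for one encoded mode, again at rate \(1/n\).

Here we ask how much Fisher information \(n\) erasure-prone cells per node
can hold. Theorem~\ref{thm:cap} answers this for a weak source at every
erasure probability. Below one half we obtain the exact leading constant. At
and above one half the cells have no quantum capacity~\cite{BDS}, yet they
still hold far more information than uncoded storage extracts.
Theorem~\ref{thm:finite} is an upper bound valid at all sizes and fluxes. It
shows that a logarithmic number of qubits per photon is necessary.
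Theorem~\ref{thm:stab} replaces the stability constant of Ref.~\cite{Sheng}
by the optimal one and extends it to every receiver.

Several ingredients are inherited. Without a symmetry constraint, the
achievable rate below one half is what one expects from
compression~\cite{Schumacher,Khab} followed by erasure
coding~\cite{BDS,Huang}. Making a code covariant with a stored reference frame
is due to Refs.~\cite{Hayden,Woods,Yang}. Our entropy bound follows the
pattern of quantum rate-distortion converses~\cite{Datta}, and its classical
analogue is the communication cost of estimating a correlation~\cite{Hadar}.
We also need the exponential strong converse for erasure, proved by Kondra
\textit{et al.}~\cite{Kondra} and since extended~\cite{Cheng,Beigi,Wilde}.
None of these results bounds the stored Fisher information, because an encoder
may process arbitrarily many modes and keep an arbitrarily weak trace of each.
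The main new step converts any such encoder into a protocol that generates
high-dimensional entanglement.

\paragraph*{Notation.}
We put \(N=\epsilon/2\), \(\ell=\log_2(1/\epsilon)\), and \(q=1-p\), and
identify \(g\) with \((g_R,g_I)^{\mathsf T}\). The matrices \(H\) and \(F\)
are the symmetric-logarithmic-derivative quantum Fisher information (QFI) and
the classical Fisher information (CFI). Entropies are in bits. We fix
\(g_{\max}<1\), and implied constants depend only on \(p\) and \(g_{\max}\).
The map \(\mathcal U_\phi\) is conjugation by \(e^{-i\phi\hat N}\), where
\(\hat N\) counts local excitations. A channel is covariant if it commutes
with every \(\mathcal U_\phi\).

\paragraph*{Resource boundary.}
We count storage cells, as in the memory-only comparison of
Ref.~\cite{Sheng}. Everything a node keeps about the light, including any
classical record, must lie in its cells. The nodes neither communicate nor
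share entanglement before storage. Encoding and recovery are noiseless, and
readout resources are not charged.

\section{Signal model and readout}

\subsection{Two-aperture thermal source}

Each temporal mode carries an independent copy of the thermal state
\(\rho(g)\) with coherence matrix~\cite{Tsang}
\begin{equation}
\Gamma=\epsilon\rho^{(1)}(g),\qquad
\rho^{(1)}(g)=\frac12\begin{pmatrix}1&g\\g^*&1\end{pmatrix}.
\end{equation}
Its \(u\)-photon block is the restriction of
\begin{equation}
\det(\Id+\Gamma)^{-1}\bigl[\Gamma(\Id+\Gamma)^{-1}\bigr]^{\otimes u}
\label{eq:blocks}
\end{equation}
to the symmetric subspace. Reference~\cite{Sheng} keeps the first order in
\(\epsilon\). We keep all orders, since our blocks hold many photons. The
one-photon state \(\rho^{(1)}\) has QFI
\(H^{(1)}(g)=\Id+gg^{\mathsf T}/(1-|g|^2)\).

Let \(\tau\) be the thermal state of \(T\) modes with mean \(N\) each, let
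\(\rho_0=\tau\otimes\tau\), and let \(D=\sum_ta_{A,t}^\dagger a_{B,t}\), which
commutes with \(\rho_0\). Expanding Eq.~\eqref{eq:blocks} gives
\begin{equation}
\rho(g)^{\otimes T}=\rho_0+
\frac{\rho_0^{1/2}(gD+g^*D^\dagger)\rho_0^{1/2}}{1+N}+O(|g|^2).
\label{eq:tangent}
\end{equation}
The QFI per mode at \(g=0\) is thus \(\epsilon\Id/(1+N)\).

\subsection{Storage schemes and receivers}

An \emph{\(n\)-cell scheme} consists of a number \(T\) and, at each node, a
\(g\)-independent channel from the \(T\) local modes to \(n\) qubits. Each
qubit is then erased independently with probability \(p\), at a known
location. We write \(H(g)\) for the QFI of the flags and survivors of both
nodes. The next lemma is the correlation shift of Ref.~\cite{Hadar}, applied
to thermal light.

\begin{lemma}[Reduction to zero visibility]
\label{lem:shift}
Let \(|g|<1\). If all \(n\)-cell schemes at flux \((1-|g|)\epsilon\) obey
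\(\Tr H(0)\leq h\), then all \(n\)-cell schemes at flux \(\epsilon\) obey
\(\Tr H(g)\leq h/(1-|g|)^2\).
\end{lemma}

\begin{proof}
The coherence matrix at visibility \(g+z\) is
\[
N\begin{pmatrix}|g|&g\\g^*&|g|\end{pmatrix}
+(1-|g|)\epsilon\,\rho^{(1)}\!\left(\frac{z}{1-|g|}\right).
\]
The first term is positive semidefinite. It describes random local
displacements whose law does not depend on \(z\). Absorb them into the
encoders and use convexity of the QFI.
\end{proof}

The same argument bounds the QFI of \(\rho(g)\) itself by
\(\epsilon\Id/(1-|g|)\).

A \emph{one-photon receiver} acts separately on each recovered pair of modes.
It returns a null outcome unless the pair holds exactly one photon, and it
then performs a fixed measurement. We write \(F^{(1)}(g)\) for its CFI on
\(\rho^{(1)}(g)\). The GJC receiver with an ideal reference,
number-resolving detectors, and the uniform two- or four-phase schedule is of
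this type and has \(F^{(1)}\succeq\Id/4\)~\cite{Sheng}.

For any experiment and unit direction \(v\), completing the square gives
\begin{equation}
v^{\mathsf T}Fv=\max_Y\bigl(2\,\partial_v\EE Y-\EE Y^2\bigr),
\label{eq:var}
\end{equation}
where \(Y\) ranges over real functions of the outcome. The maximizer is the
score, the logarithmic derivative of the outcome probability. Shifting \(Y\)
by a constant replaces \(\EE Y^2\) by \(\operatorname{Var}Y\).

\section{Storage capacity and receiver stability}

\subsection{Information per memory cell}

\paragraph*{Definition (Capacity).}
\(C(p,\epsilon)\) is the supremum of all \(c\) such that, for some \(n\), an
\(n\)-cell scheme satisfies
\begin{equation}
H(g)\succeq c\,n\,H^{(1)}(g)\quad\text{for all }|g|\leq g_{\max}.
\label{eq:def}
\end{equation}
This is the worst-direction, worst-visibility criterion of Ref.~\cite{Sheng},
normalized per cell. To leading order, bare storage has \(c=q^2\epsilon\), and
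a code that spends \(n\) cells on one mode has \(c\leq\epsilon/n\).

\begin{theorem}[Fisher-information capacity]
\label{thm:cap}
Fix \(p\) and let \(\epsilon\to0\).
\begin{enumerate}
\item[(a)] For \(0\leq p<1/2\),
\[
C=\frac{2(1-2p)}{\ell}
\left[1+O\!\left(\frac{\log\ell}{\sqrt\ell}\right)\right].
\]
\item[(b)] For \(p=1/2\),
\(\Omega(\ell^{-2})\leq C\leq O(\ell^{-2}\log\ell)\).
\item[(c)] For \(1/2<p<1\), \(C=2^{-\Theta(\sqrt\ell)}\).
\end{enumerate}
The lower bounds are attained by covariant encoders. After local covariant
recovery, the fixed GJC receiver satisfies \(F\succeq c\,nF^{(1)}\) with the
same lower bounds on \(c\). In case (a), \(n\) is polynomial in \(\ell\) and a
fraction \(1-O(\ell^{-1/2})\) of the incident information is retained.
\end{theorem}

\begin{theorem}[Finite-size upper bound]
\label{thm:finite}
For all \(\epsilon>0\), \(p\in[0,1]\), and \(|g|<1\), every \(n\)-cell scheme
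obeys
\begin{equation}
\frac12\Tr H(g)\leq\frac{2(1-p)n}{(1-|g|)^2\log_2(1+2/\epsilon)}.
\end{equation}
\end{theorem}

Section~\ref{sec:codes} proves the lower bounds and
Sec.~\ref{sec:converse} the upper bounds.

\subsection{Optimal stability constant}

Corollary~2 of Ref.~\cite{Sheng} bounds the change of the conditional GJC CFI
by the half-diamond error times
\(16/(1-g_{\max})+16/(1-g_{\max})^2\). Equation~\eqref{eq:var} gives the best
constant, which is smaller by a factor between \(8\) and \(16\). It needs no
lower bound on the outcome probabilities and no bound on their number.

\begin{theorem}[Sharp stability for every receiver]
\label{thm:stab}
Let \(\Lambda,\Lambda'\) be \(g\)-independent channels acting on
\(\rho^{(1)}(g)\), with \(|g|<1\) and
\(\frac12\lVert\Lambda-\Lambda'\rVert_\diamond=\varepsilon_\diamond\). For
every fixed measurement,
\begin{equation}
\lVert F_\Lambda-F_{\Lambda'}\rVert_{\rm op}
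\leq\frac{4\varepsilon_\diamond}{(1-|g|^2)^2}.
\end{equation}
The output QFI matrices obey the same bound. The constant is optimal at every
\(g\).
\end{theorem}

\begin{proof}
Fix a unit vector \(v\), and write \(\rho=\rho^{(1)}(g)\) and
\(\dot\rho=\partial_v\rho\). The line \(g+tv\) meets the unit circle at
\(t=1/s_-\) and \(t=-1/s_+\). These two distances have product \(1-|g|^2\) and
sum at most \(2\). Hence \(s=s_++s_-\leq2/(1-|g|^2)\).

The operators \(\rho_\pm=\rho\pm\dot\rho/s_\mp\) are states, so every score
after either channel lies in \([-s_-,s_+]\). We may restrict \(Y\) in
Eq.~\eqref{eq:var} to that interval. Now
\[
2Y\dot\rho-Y^2\rho
=\sum_\pm\frac{s_\mp}{s}\bigl[s_\pm^2-(Y\mp s_\pm)^2\bigr]\rho_\pm .
\]
Each bracket ranges over an interval of length \(s^2\). Changing the channel
moves the outcome law of \(\rho_\pm\) by at most \(\varepsilon_\diamond\) in
total variation. The maximum in Eq.~\eqref{eq:var} therefore moves by at most
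\(s^2\varepsilon_\diamond\). Maximizing over measurements in each direction
gives the QFI statement.

For optimality, compare the identity with a phase flip of probability
\(\varepsilon_\diamond\). The GJC parity measurement aligned with \(g\) has
conditional CFI \(\lambda^2/(1-\lambda^2|g|^2)\), where
\(\lambda=1-2\varepsilon_\diamond\). Its slope at \(\varepsilon_\diamond=0\)
is \(-4/(1-|g|^2)^2\).
\end{proof}

\section{Covariant codes}
\label{sec:codes}

\subsection{Constant-weight arrival-time codes}

Fix \(w\geq2\). Divide the block into \(w-1\) supply cells and \(d=n-w+1\)
data cells. Give each of \(T\leq\binom dw\) modes a distinct \(w\)-element set
\(D_t\) of data cells. With \(\ket t\) denoting one photon in mode \(t\),
encode
\begin{equation}
\ket{\rm vac}\mapsto\ket{1^{w-1}}\ket{0^d},\qquad
\ket t\mapsto\ket{0^{w-1}}\ket{1_{D_t}}.
\label{eq:cw}
\end{equation}
This map conserves excitation number, with background charge \(w-1\). Inputs
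with two or more photons are replaced by the empty block.

The recovery rejects if a supply cell is erased. Otherwise it projects the
survivors onto the span of the vacuum word and the words whose set \(D_t\)
survives entirely. It inverts Eq.~\eqref{eq:cw} on success and rejects on
failure. Encoder and recovery are both covariant.

\begin{lemma}[Constant-weight throughput]
\label{lem:cw}
If \(T\epsilon\leq1\), every one-photon receiver obtains, uniformly on
\(|g|\leq g_{\max}\),
\begin{equation}
F\succeq T\epsilon\,e^{-T\epsilon}q^{4w-2}
\bigl[F^{(1)}-O(\epsilon)\Id\bigr].
\label{eq:cwrate}
\end{equation}
\end{lemma}

\begin{proof}
Suppose the supply survives. A photon whose set \(D_t\) is partly erased
leaves an empty supply and fewer than \(w\) visible excitations, so it is
rejected. So is the empty block. In every accepted word the erased cells are
empty. The accepted map is therefore exactly the projection onto the vacuum
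and the one-photon states of the surviving modes.

A given mode survives at both nodes with probability \(q^{2(2w-1)}\). In that
case, by Eq.~\eqref{eq:blocks}, the event that the only photon is in this mode
has unnormalized state
\[
\det(\Id+\Gamma)^{-T}\,\Gamma(\Id+\Gamma)^{-1}
=\epsilon e^{-T\epsilon}\bigl[\rho^{(1)}+O(\epsilon)\bigr].
\]
The same estimate holds for its gradient. Since
\(\rho^{(1)}\succeq(1-g_{\max})\Id/2\), the corresponding outcomes contribute
\(\epsilon e^{-T\epsilon}[F^{(1)}+O(\epsilon)]\) to the CFI. All other
outcomes contribute positive semidefinite terms.
\end{proof}

Take \(T=\lfloor1/\epsilon\rfloor\), \(w=\lceil\sqrt\ell\rceil\), and
\(d=w\lceil2^{\ell/w}\rceil\). Then \(\binom dw\geq(d/w)^w\geq T\), and both
\(n\) and \(q^{-4w}\) are \(2^{O(\sqrt\ell)}\). This proves the lower bound in
Theorem~\ref{thm:cap}(c) for the GJC receiver. Here and below, the QFI bound
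follows by choosing, for each \(g\) and \(v\), a one-photon receiver that
attains \(v^{\mathsf T}H^{(1)}v\).

\paragraph*{Small blocks.}
For \(n=5\) and \(w=2\), Eq.~\eqref{eq:cw} stores six modes. Add four more,
each encoded by filling one data cell \(i\) and leaving the supply full. Such
a word differs from the vacuum word only in cell \(i\). It can be told from
all other words if cell \(i\) survives together with either the supply or all
other data cells. This has probability \(q(q+pq^3)\) per node. Decode these
words as well, together with the vacuum word. As \(\epsilon\to0\), the same
counting gives a ratio to five bare cells of at least
\begin{equation}
\tfrac15\bigl[6q^4+4(q+pq^3)^2\bigr].
\end{equation}
This increases with \(q\). It is \(1.14\) at \(p=0.2\) and \(1.54\) at
\(p=0.1\).

At the work point \(p=0.3\) of Ref.~\cite{Sheng}, Eq.~\eqref{eq:cwrate} beats
bare storage with \(n=12\) and \(w=2\), since \(55q^4/12>1.1\). With
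\(n=100\), \(w=4\), \(T=\binom{97}{4}\), and \(\epsilon=10^{-7}\), its leading
term exceeds the bare value \(nq^2\epsilon F^{(1)}\) more than \(300\)-fold.

\subsection{Block codes with pilot cells}

For \(p\leq1/2\) we store many photons in a stabilizer code. Choose a photon
budget \(J\) with \(1\leq J\leq1/\epsilon\), and set
\begin{equation}
\begin{gathered}
T_0=\lceil J/\epsilon\rceil,\qquad h=\lceil J/2+J^{3/4}\rceil+2,\\
K=h\lceil\log_2(T_0+1)\rceil .
\end{gathered}
\end{equation}
A sub-block of \(T_0\) modes with at most \(h\) photons is mapped coherently
to the sorted list of arrival times, padded with zeros. This takes \(K\)
qubits. States with more photons are replaced by the vacuum. The list is then
encoded in a \([[b,K]]\) stabilizer code.

Let \(\mathcal E_0\) encode \(M=b^4\) sub-blocks in this way and append \(Mm\)
pilot cells in the state \(\ket+\). All \(n=M(b+m)\) cells suffer erasure. The
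encoder is the covariant channel
\begin{equation}
\mathcal E=\int\frac{d\phi}{2\pi}\,
\mathcal U_\phi\circ\mathcal E_0\circ\mathcal U_{-\phi}.
\label{eq:twirl}
\end{equation}
The phase \(\phi\) is not recorded, and the two nodes share no phase
reference. The recovery obtains an estimate \(\hat\phi\) from the surviving
pilots. It then applies
\(\mathcal U_{\hat\phi}\circ\mathcal D_0\circ\mathcal U_{-\hat\phi}\), where
\(\mathcal D_0\) decodes each sub-block or rejects it according to its erasure
pattern.

\begin{lemma}[Block-code throughput]
\label{lem:block}
For all integers \(b\geq K\) and \(m\geq1\), there are a stabilizer code and a
covariant recovery such that every one-photon receiver obtains, uniformly on
\(|g|\leq g_{\max}\),
\begin{equation}
F\succeq M\bigl[P_{\rm ok}^2JF^{(1)}-O(1+J^2/m)\Id\bigr],
\end{equation}
where
\[
P_{\rm ok}\geq(1-1/b)\Pr\bigl[2\,{\rm Bin}(b,p)\leq b-K-3\log_2b\bigr].
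\]
\end{lemma}

The proof is in Appendix~\ref{app:block}. For \(p<1/2\), take
\[
J=\ell^2,\quad m=\lceil\ell^{5/2}\rceil,\quad
b=\left\lceil\frac{K+K^{3/4}}{1-2p}\right\rceil .
\]
Then \(K=\frac12\ell^3[1+O(\ell^{-1/2})]\), and Chebyshev's inequality gives
\(P_{\rm ok}=1-O(K^{-1/2})\). A fraction \(1-O(\ell^{-1/2})\) of the
information in \(MJ\) photons is retained, and \(n=O(\ell^{15})\). The rate is
\(2(1-2p)\ell^{-1}[1-O(\ell^{-1/2})]\).

For \(p=1/2\), take \(J\) to be a large constant and \(b=m=K^2=O(\ell^2)\).
The central limit theorem gives \(P_{\rm ok}\geq0.15\) for small \(\epsilon\),
so the rate is \(\Omega(\ell^{-2})\). This completes the lower bounds.

\section{Limits on all local encoders}
\label{sec:converse}

\subsection{Counting coherently stored photons}

Let \(\mathcal N\) be the encoder of one node followed by flagged erasure, and
put \(\sigma=\mathcal N(\tau)\). Since \(\tau\) is faithful, every output of
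\(\mathcal N\) lives on the support of \(\sigma\), where we take inverses.
Define
\begin{equation}
\begin{gathered}
X_t=\mathcal N(\tau^{1/2}a_t\tau^{1/2}),\\
G_{st}=\Tr\bigl[X_s^\dagger\sigma^{-1/2}X_t\sigma^{-1/2}\bigr],\qquad
k=\Tr G^2 .
\end{gathered}
\end{equation}
A perfect memory would have \(k=TN(N+1)\), so \(k\) measures the number of
photons stored coherently. It is additive over independent blocks, because
\(\Tr X_t=0\).

\begin{lemma}[Separation of the two nodes]
\label{lem:gram}
Every scheme obeys \(\frac12\Tr H(0)\leq2\sqrt{k_Ak_B}/(1+N)^2\).
\end{lemma}

\begin{proof}
Let \(\lambda_i\) be the eigenvalues of \(\sigma_A\otimes\sigma_B\), and in
its eigenbasis put
\(\lVert X\rVert_*^2=\sum_{ij}|X_{ij}|^2/\sqrt{\lambda_i\lambda_j}\). The QFI
of a tangent \(X\) is
\(\sum_{ij}2|X_{ij}|^2/(\lambda_i+\lambda_j)\leq\lVert X\rVert_*^2\).
By Eq.~\eqref{eq:tangent}, the two tangents are
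\((\Xi+\Xi^\dagger)/(1+N)\) and \(i(\Xi-\Xi^\dagger)/(1+N)\), where
\(\Xi=\sum_tX_{A,t}^\dagger\otimes X_{B,t}\). The parallelogram law gives
\[
(1+N)^2\Tr H(0)\leq4\lVert\Xi\rVert_*^2=4\Tr(G_AG_B).
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

It remains to bound \(k\) at one node. Passive linear optics preserves
\(\tau\) and conjugates the Gram matrix \(G\) by a unitary. We may therefore
assume \(G={\rm diag}(c_t)\) with \(c_t\geq0\).

Purify \(\tau\) by two-mode squeezed vacua, with reference system \(R\) and
annihilation operators \(r_t\). Apply \(\mathcal N\) and then the Petz
map~\cite{Petz}
\[
\mathcal P(Y)=\tau^{1/2}
\mathcal N^\dagger(\sigma^{-1/2}Y\sigma^{-1/2})\tau^{1/2}.
\]
Call the resulting state \(\omega_{RA'}\). The Petz map acts separately on
each flag value, and both marginals equal \(\tau\) even when conditioned on
the flags. Tracing the purification against \(r_t\) leaves
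\(\tau^{1/2}a_t^\dagger\tau^{1/2}\), while
\(\mathcal P^\dagger(a_t)=\sigma^{-1/2}X_t\sigma^{-1/2}\). Hence
\begin{equation}
\langle r_ta_t\rangle_\omega=c_t,\qquad c_t^2\leq N(N+1),
\label{eq:corr}
\end{equation}
where the inequality is Cauchy--Schwarz.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put \(\beta=\log_2(1+1/N)\). A two-mode squeezer of strength \(u\) on
\(R_tA'_t\) changes the mean of \(r_t^\dagger r_t+a_t^\dagger a_t+1\) to
\((2N+1)\cosh2u-2c_t\sinh2u\). The minimum over \(u\) is
\[
\sqrt{(2N+1)^2-4c_t^2}\leq2N+1-\frac{2c_t^2}{2N+1}.
\]
Squeezing preserves entropy. By positivity of relative entropy, a two-mode
state with mean photon number \(2N-\eta\) has entropy at most
\(2S(R_t)-\beta\eta\). Therefore \(I(R_t;A'_t)\geq2\beta c_t^2/(2N+1)\).

Both marginals of \(\omega\) are product states, so
\(\sum_tI(R_t;A'_t)\leq I(R;A')\). The flags are independent of \(R\), and on
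average \(qn\) qubits survive. Thus \(I(R;A')\leq2qn\), and
\begin{equation}
k\leq(1+2N)\,qn/\beta .
\label{eq:kbound}
\end{equation}
Lemma~\ref{lem:gram} gives the claim at \(g=0\), and Lemma~\ref{lem:shift}
extends it to all \(g\).
\end{proof}

\subsection{From Fisher information to entanglement}

Equation~\eqref{eq:kbound} contains \(1-p\), where Theorem~\ref{thm:cap}
requires \(1-2p\). The improvement uses the fact that a stored photon is
spread over many possible arrival times.

In an \emph{\((n,K,f)\) protocol}, a sender prepares a joint state of a system
she keeps and \(n\) cells. A receiver applies a flag-dependent channel to the
survivors. The result has average overlap at least \(f\) with a fixed pure
state whose Schmidt probabilities are all at most \(2^{-K}\).

\begin{lemma}[Entanglement extraction]
\label{lem:extract}
Let an encoder have \(x=k/n\in(0,1]\). Let \(0<\delta\leq1/10\), and put
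\[
\kappa=(\delta^2x/24)^2,\qquad j=\lceil(1-5\delta)k\rceil .
\]
If \(\kappa\geq\epsilon\) and \(\delta k\geq2\), there is an \((n,K,f)\)
protocol with
\begin{equation}
K=j\log_2(\kappa/\epsilon),\qquad f=(\kappa/6)^j .
\end{equation}
\end{lemma}

\begin{lemma}[Quantitative strong converse]
\label{lem:sc}
Let \(0<p<1\) and \(K\leq n\), and suppose that
\(\Delta=K/n-\max(1-2p,0)>0\). There is \(c_p>0\), depending only on \(p\),
such that every \((n,K,f)\) protocol obeys
\begin{equation}
\frac1n\ln\frac1f\geq c_p\times
\begin{cases}
\Delta^2/\ln(2/\Delta),&p<1/2,\\
\Delta^2,&p=1/2,\\
\Delta/\ln(2/\Delta),&p>1/2.
\end{cases}
\end{equation}
\end{lemma}

The proofs are in Appendices~\ref{app:extract} and~\ref{app:sc}. Exponential
decay at fixed \(\Delta\) is the theorem of Ref.~\cite{Kondra}. We include a
proof because we need the dependence on \(\Delta\) and targets that are not
maximally entangled.

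\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:cap}]
Since \(H^{(1)}(0)=\Id\), Lemma~\ref{lem:gram} gives \(C\leq2\sup x\), with
the supremum over single-node encoders. We have \(\beta\geq\ell+1\) and
\(\epsilon\ell\leq1\), so Eq.~\eqref{eq:kbound} implies \(x\leq1/\ell\). This
settles \(p=0\). For \(p>0\), repeat the block until \(\delta k\geq2\), which
leaves \(x\) unchanged. Then \(k/2\leq j\leq k\) and \(K\leq k\ell\leq n\).

Let \(p<1/2\). We may assume \(x\geq(1-2p)/\ell\). With \(\delta=1/\ell\) we
have \(\log(1/\kappa)=O(\log\ell)\), and Lemma~\ref{lem:extract} gives
\[
\frac Kn\geq x\ell-O\!\left(\frac{\log\ell}{\ell}\right),\qquad
\frac1n\ln\frac1f=O\!\left(\frac{\log\ell}{\ell}\right).
\]
Lemma~\ref{lem:sc} forces \(\Delta\leq O(\ell^{-1/2}\log\ell)\). Hence
\(x\ell\leq1-2p+O(\ell^{-1/2}\log\ell)\).

Let \(p\geq1/2\). We may assume \(x\geq2^{-\sqrt\ell}\). With \(\delta=1/10\)
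and \(\ell\) large, \(\log_2(\kappa/\epsilon)\geq\ell/2\), so
\[
\Delta\geq\frac{x\ell}4\geq2x,\qquad
\frac1n\ln\frac1f=O\!\left(x\ln\frac1x\right).
\]
At \(p=1/2\), Lemma~\ref{lem:sc} gives \(x\ell^2=O(\ln(1/x))\), so
\(x=O(\ell^{-2}\log\ell)\). For \(p>1/2\) it gives \(\ell=O(\ln^2(1/x))\), so
\(x\leq2^{-\Omega(\sqrt\ell)}\).
\end{proof}

\section{Discussion: scope and limitations}

Three mathematical gaps remain. The bounds at \(p=1/2\) differ by a factor
\(\log\ell\). The constant in the exponent for \(p>1/2\) is undetermined. The
exact constant below one half refers to the uniform
criterion~\eqref{eq:def}, whose converse is proved at \(g=0\). At a single
nonzero visibility, Lemma~\ref{lem:shift} preserves all three scaling laws
but not that constant.

The gain is per memory cell, and it comes from observing more modes. Below one
half, the block codes also keep almost all of the incident information. The
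constant-weight codes reject most of the light when \(w\) is large, so they
help when memory, rather than observing time, is the bottleneck. GJC readout
still uses one reference photon per recovered mode. Its rates are stated
relative to \(F^{(1)}\), and it does not attain the QFI.

The encoder in Eq.~\eqref{eq:twirl} is a covariant channel rather than an
isometry. A free-running local oscillator implements the phase average if it
is stable over the block. The arrival list can be built as the light comes in,
so the workspace is \(O(b)\) qubits, a vanishing fraction of \(n\). We do not
treat nearest-neighbor depth, noisy gates, unflagged errors, or the wall-clock
platform comparison defined in Ref.~\cite{Sheng}.

\section{Conclusion}

For a sufficiently weak source, covariant coding improves the throughput of a
fixed memory at every erasure probability below one. Below one half, each
stored photon costs \(\log_2(1/\epsilon)/(1-2p)\) cells to leading order,
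counting the cells of both nodes. No local encoder does better, and
photon-number symmetry adds nothing to this leading cost. Above one half the
cost rises to \(2^{\Theta(\sqrt{\log(1/\epsilon)})}\), still far below the
order \(1/\epsilon\) of uncoded storage.

\section*{Data and code availability}

No data or code were produced. The quoted numbers are evaluations of the
displayed formulas.

\appendix

\section{Analysis of the block code}
\label{app:block}

\paragraph*{Choice of code.}
For an erased set \(E\), an \emph{error} is a Pauli operator on \(E\) times at
most one further \(Z\). Call \(E\) good if no nonidentity product of two errors
commutes with the stabilizer. Syndrome decoding then corrects every linear
combination of errors. There are at most \(4^{|E|}b^2\) such products. In a
uniformly random \([[b,K]]\) code, each commutes with the stabilizer with
probability at most \(2^{K-b}\). A set with \(2|E|\leq b-K-3\log_2b\) is thus
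good with probability at least \(1-1/b\). By averaging, some code has a
good-pattern probability \(P_{\rm ok}\) as stated. We reject the other
patterns and decode invalid lists as the vacuum.

\paragraph*{Phase estimate.}
Choose a uniformly random phase frame, and measure each surviving pilot in
\(X\) or \(Y\) at random in that frame. Record \(\pm1\) for \(X\), \(\mp i\)
for \(Y\), and \(0\) for an erasure. These \(Mm\) bounded independent variables
have mean \((q/2)e^{i\phi}\) in the chosen frame. The argument of their sum is
a covariant estimate \(\hat\phi\), so the recovery is covariant. Let
\(\vartheta\) be the sum of the absolute angular errors at the two nodes. The
fourth-moment bound for independent sums gives
\begin{equation}
\EE\vartheta^2=O(1/Mm),\qquad\EE\vartheta^4=O(1/M^2m^2).
\label{eq:phase}
\end{equation}

Condition on \(\phi\) and \(\hat\phi\) at both nodes. Their law is independent
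of \(g\), and the sub-blocks become independent and identically distributed.
On \(b\) cells, \(e^{-iu\hat N}=\Id-iu\hat N+O(b^2u^2)\), and \(\Id-iu\hat N\)
is a combination of errors. For good patterns, the two-node channel is
therefore within \(O(b^2\vartheta^2)\), in diamond norm, of an \emph{ideal
channel}. The ideal channel truncates each node to \(h\) photons and rotates
\(g\) by an angle of at most \(\vartheta\).

\paragraph*{Test statistic.}
Fix \(g\), a unit vector \(v\), and a receiver, and put
\(F_v=v^{\mathsf T}F^{(1)}v\). Let \(y\) be the score of the receiver on
\(\rho^{(1)}(g)\), with \(y=0\) on the null outcome. Then
\(|y|\leq1/(1-g_{\max})\). Let \(Y_i\) be the sum of \(y\) over sub-block \(i\)
if both of its patterns are good, and zero otherwise. Denote its conditional
first and second moments by \(\mu\) and \(\mu_2\). We claim that
\begin{equation}
\begin{aligned}
2\partial_v\mu-\mu_2&\geq P_{\rm ok}^2JF_v-O(1+J^2b^2\vartheta^2),\\
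|\mu-\mu_0|&=O(J\vartheta+Jb^2\vartheta^2),
\end{aligned}
\label{eq:moments}
\end{equation}
where \(\mu_0\) is a constant. Acceptance supplies the factor
\(P_{\rm ok}^2\), so it suffices to consider good patterns.

First omit the truncation from the ideal channel. The modes are then
independent. By Eq.~\eqref{eq:blocks},
\(\EE y=\epsilon\,O(\epsilon+\vartheta)\), while \(\partial_v\EE y\) and
\(\EE y^2\) both equal \(\epsilon[F_v+O(\epsilon+\vartheta)]\). Summing over
\(T_0\) modes and using \(J\epsilon\leq1\) gives
\(2\partial_v\mu-\mu_2\geq JF_v-O(1+J^2\vartheta^2)\). The gradient of \(\mu\)
in the visibility is \(O(J)\).

Next restore the truncation. Let \(L\) be the resulting change in the
Heisenberg-picture operator for either moment. Both moment operators conserve
the total photon number, have norm \(O(u^2)\) on its \(u\)-photon sector, and
change a local photon number by at most two. Thus \(L\) also conserves total
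number, has norm \(O(u^2)\) on that sector, and annihilates all states with at
most \(h-2\) photons per node. Each local count is negative binomial with mean
\(T_0N\), so a Chernoff bound gives
\(\langle L^2\rangle=O(J^4e^{-\Omega(\sqrt J)})\). The input QFI is \(O(J)\),
so \(|\partial_v\langle L\rangle|^2\leq O(J)\langle L^2\rangle\). Truncation
therefore changes \(\mu_2\) and the gradient of \(\mu\) by \(O(1)\). The
gradient bound shows that the rotation changes \(\mu\) by \(O(J\vartheta)\).

Finally replace the ideal channel by the actual one. Both output at most \(h\)
photons per node, so \(|Y_i|=O(J)\). The input tangent has trace norm
\(O(\sqrt J)\). Hence \(\mu\) changes by \(O(Jb^2\vartheta^2)\), and
\(\partial_v\mu\) and \(\mu_2\) change by \(O(J^2b^2\vartheta^2)\). This proves
Eq.~\eqref{eq:moments}.

Apply Eq.~\eqref{eq:var} to \(Y=\sum_iY_i\). The law of total variance gives
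\[
v^{\mathsf T}Fv\geq M\,\EE(2\partial_v\mu-\mu_2)-M^2\,\EE(\mu-\mu_0)^2 .
\]
By Eqs.~\eqref{eq:phase} and~\eqref{eq:moments}, with \(M=b^4\), this is at
least \(M[P_{\rm ok}^2JF_v-O(1+J^2/m)]\). Lemma~\ref{lem:block} follows.

\section{Proof of the entanglement-extraction lemma}
\label{app:extract}

The sender and receiver first prepare \(\omega_{RA'}\). The sender keeps \(R\)
and the Stinespring environment of the encoder. The receiver keeps \(A'\), the
flags, and the environment of the Petz map. The state \(\omega\) may contain
far more than \(k\) photons. Each party removes most of them by measuring its
own environment, with no communication. Note that \(N\leq\kappa/2<1\).

\paragraph*{Step 1: guessing the photon numbers.}
Consider the sender, or the receiver for a fixed erasure pattern. The party
holds \(T\) modes in the state \(\tau\) and an environment \(W\), and their
joint state is purified by at most \(n\) qubits. Let \(Z=(Z_t)\) be the photon
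numbers. Conditioned on \(Z\), the state of \(W\) has rank at most \(2^n\), so
\(S(ZW)\leq S(\tau)+n\). The Araki--Lieb inequality gives
\(S(W)\geq S(\tau)-n\). Hence \(S(Z|W)\leq2n\).

We now reveal a random subset of the numbers, as in classical pinning
arguments~\cite{Montanari}. Give the modes independent uniform labels in
\([0,1]\), and let \(U\) contain those with label at most \(\delta\). Apply the
chain rule in order of increasing label. All terms are nonnegative, and
further conditioning can only reduce them, so
\[
\sum_{t\in U}S(Z_t|WZ_{U\setminus t})\leq2n .
\]
The event \(t\in U\) is independent of \(U\setminus t\). Averaging gives
\begin{equation}
\EE_U\sum_{t\notin U}S(Z_t|WZ_U)\leq2n/\delta .
\label{eq:pin}
\end{equation}

Each party measures \(Z_U\) and applies the pretty-good measurement to
\(WZ_U\) to guess its remaining photon numbers. The elements of this
measurement are \(\xi^{-1/2}\xi_z\xi^{-1/2}\), where \(\xi_z\) are the
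unnormalized conditional states and \(\xi=\sum_z\xi_z\). The guess thus has the
same law as the true string, and its \(t\)th entry is the pretty-good guess of
\(Z_t\). That entry is correct with probability \(2^{-S_2}\), where \(S_2\) is
the conditional sandwiched R\'enyi entropy of order two. Monotonicity in the
order, which also holds in infinite dimension~\cite{Renyi}, gives
\(S_2\leq S(Z_t|WZ_U)\). The error probability is therefore at most
\(S(Z_t|WZ_U)\).

Let \(e_t\) be the probability that either party guesses mode \(t\) wrongly,
averaged over erasures. By Eq.~\eqref{eq:pin} and averaging, one can fix a
common set \(U\) with
\begin{equation}
\sum_{t\in U}c_t^2\leq2\delta k,\qquad
\sum_{t\notin U}e_t\leq\frac{8n}\delta .
\label{eq:U}
\end{equation}

\paragraph*{Step 2: removing the guessed photons.}
For \(t\notin U\), a party resets its mode to the vacuum if its guess is
nonzero. Otherwise it keeps the span of \(\ket0,\ket1\) coherently and resets
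the higher levels. The resulting pair of qubits differs from \(\ket{00}\) with
probability at most \(e_t\). Let \(\varsigma_t=\ket{00}\bra{11}\) on this pair.
We claim that
\begin{equation}
|\langle\varsigma_t\rangle-c_t|\leq5\sqrt{Ne_t}.
\label{eq:clean}
\end{equation}

Before the reset, let \(y=(u,u',z,z')\) list the two photon numbers and the two
guesses, and put \(y^+=y+(1,1,0,0)\). Let \(\omega_{zz'}\) be the unnormalized
state of the pair given the guesses. Step~1 did not change the marginal of the
pair, so Eq.~\eqref{eq:corr} reads
\[
c_t=\sum_y\sqrt{(u+1)(u'+1)}\,
\bra{u+1,u'+1}\omega_{zz'}\ket{u,u'} .
\]
The term \(y=0\) is \(\langle\varsigma_t\rangle\). Each matrix element has
modulus at most \(\sqrt{\Pr(y)\Pr(y^+)}\), and at least one of \(y,y^+\)
contains a wrong guess. By Cauchy--Schwarz, the terms with \(y\neq0\) sum in
modulus to at most
\[
\sqrt{e_t\,\EE[(u+1)(u'+1)1_{y\neq0}]}+\sqrt{e_t\,\EE[uu']}.
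\]
All four entries of \(y\) are geometric with mean \(N\). Hence
\(\EE[uu']\leq N+2N^2\leq3N\), and the first expectation is at most
\(3N+2N+4N\). This proves Eq.~\eqref{eq:clean}.

\paragraph*{Step 3: forming entangled pairs.}
By Eq.~\eqref{eq:corr}, \(c_t^2\leq\epsilon\leq\kappa\). Divide the modes
outside \(U\) greedily into groups \(\alpha\) of weight
\(\kappa_\alpha=\sum_{t\in\alpha}c_t^2\in[\kappa,2\kappa]\), discarding a
remainder of weight below \(\kappa\). There are \(\nu\leq k/\kappa\) groups.
Define
\[
\Sigma_\alpha=\sum_{t\in\alpha}c_t\varsigma_t,\quad
\ket{\varphi_\alpha}=\frac{\Sigma_\alpha^\dagger\ket{\rm vac}}
{\sqrt{\kappa_\alpha}},\quad e_\alpha=\sum_{t\in\alpha}e_t .
\]
The Schmidt probabilities of \(\varphi_\alpha\) are
\(c_t^2/\kappa_\alpha\leq\epsilon/\kappa\). Let \(f_\alpha\) be the
probability of finding the group in \(\varphi_\alpha\), and let \(P_0\) project
onto its vacuum.

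We have
\(P_0\Sigma_\alpha=\sqrt{\kappa_\alpha}\ket{\rm vac}\bra{\varphi_\alpha}\) and
\(\langle\Id-P_0\rangle\leq e_\alpha\). Also
\(\Sigma_\alpha^\dagger\Sigma_\alpha\preceq
\kappa_\alpha\sum_{t\in\alpha}\varsigma_t^\dagger\varsigma_t\), whose mean is
at most \(\kappa_\alpha e_\alpha\). Splitting \(\Sigma_\alpha\) with \(P_0\)
and using Eq.~\eqref{eq:clean} gives
\[
\kappa_\alpha-5\sqrt{N\kappa_\alpha e_\alpha}
\leq|\langle\Sigma_\alpha\rangle|
\leq\sqrt{\kappa_\alpha f_\alpha}+\sqrt{\kappa_\alpha}\,e_\alpha .
\]
Use \(2\sqrt{\kappa_\alpha f_\alpha}\leq\kappa_\alpha+f_\alpha\), sum over the
groups, and insert Eq.~\eqref{eq:U}:
\[
\sum_\alpha f_\alpha\geq(1-2\delta)k-\kappa
-10\sqrt{\frac{8Nkn}\delta}-\frac{16\sqrt{2\kappa}\,n}\delta .
\]
By the choice of \(\kappa\), each of the last two terms is at most \(\delta k\)
in modulus. Since \(\delta k\geq2\), we obtain \(\sum_\alpha f_\alpha\geq j\).

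The tests for different groups commute. If \(V\) is the number that succeed,
then \(\EE\binom Vj\geq\EE V-j+1\geq1\). Some fixed set of \(j\) groups
therefore passes all its tests with probability at least
\(\binom\nu j^{-1}\geq(j/e\nu)^j\geq(\kappa/6)^j\). The product of their states
\(\varphi_\alpha\) is the required target. This proves
Lemma~\ref{lem:extract}.

\section{Proof of the quantitative strong converse}
\label{app:sc}

Comparing decoders placed on different subsets, through an overlap bound, is
the idea of Ref.~\cite{Kondra}. We replace its polynomial approximation by
Hadamard's three-circles theorem.

\paragraph*{Overlap bound.}
Purify the sender's state to \(\psi\), and let \(\varphi\) project onto the
target. For a surviving set \(Q\) with decoder \(\mathcal D_Q\), put
\(P_Q=({\rm id}\otimes\mathcal D_Q^\dagger)(\varphi)\). Then
\begin{equation}
\lVert P_QP_{Q'}\rVert\leq\min\bigl(1,2^{|Q\cap Q'|-K}\bigr).
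\label{eq:overlap}
\end{equation}
For disjoint sets, dilate both decoders. The product is then a compression of
\(\varphi_{RA}\varphi_{RA'}\), whose norm is the largest Schmidt probability.
In general, let \(\widetilde P_{Q'}\) act on a fresh copy of \(Q\cap Q'\). Then
\(P_QP_{Q'}\) is the partial trace, over that copy, of
\(P_Q\widetilde P_{Q'}\) times the swap of the copy and the original. This
partial trace increases the operator norm by at most \(2^{|Q\cap Q'|}\).

\paragraph*{A bounded polynomial.}
For complex \(z\), let \(\mu_z(Q,Q')\) be a product over cells. A cell has
weight \(q^2+zpq\) if it lies in both sets, \(pq(1-z)\) if it lies in exactly
one, and \(p^2+zpq\) otherwise. Define
\[
\Psi(z)=\sum_{Q,Q'}\mu_z(Q,Q')\bra\psi P_QP_{Q'}\ket\psi .
\]
The one-cell weight is \(\Pr(u)\Pr(u')[1+z\chi(u)\chi(u')]\), where \(u,u'\)
are survival indicators and \(\chi(u)=(u-q)/\sqrt{pq}\). Products of \(\chi\)
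over sets \(I\) of cells form an orthonormal basis. If \(\hat v_I\) are the
coefficients of \(Q\mapsto P_Q\psi\) in this basis, then
\(\Psi(z)=\sum_Iz^{|I|}\lVert\hat v_I\rVert^2\). Consequently
\begin{equation}
\Psi(0)\geq f^2,\qquad|\Psi(z)|\leq1\quad(|z|\leq1).
\label{eq:psi}
\end{equation}

\paragraph*{A disc on which it is small.}
Put \(\theta=\min(p/q,q/p)\) and \(r_0=\max(1-2p,0)\). At \(z=-\theta\), the
four one-cell weights form a probability distribution in which the cell lies
in both sets with probability \(r_0\). If \(|z+\theta|\leq\eta\), each weight
moves by at most \(\eta/4\). For \(0\leq s\leq1/2\), the right side of
Eq.~\eqref{eq:overlap} is at most \(e^{s(|Q\cap Q'|-K)}\). Hence
\begin{align*}
|\Psi(z)|&\leq e^{-sK}\bigl[1+r_0(e^s-1)+5\eta/4\bigr]^n\\
&\leq\exp\bigl[n(-s\Delta+r_0s^2+5\eta/4)\bigr].
\end{align*}
Take \((s,\gamma)=(\Delta/2,\Delta^2)\) if \(p<1/2\), and
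\((s,\gamma)=(1/4,\Delta)\) otherwise. With \(\eta=\gamma/10\), we obtain
\(|\Psi(z)|\leq e^{-n\gamma/8}\) on the disc \(|z+\theta|\leq\eta\).

\paragraph*{Interpolation.}
For \(0<a<1\), the map \(z(\zeta)=(\zeta-a)/(1-a\zeta)\) preserves the unit
disc and sends \(a\) to \(0\). For \(|\zeta|\leq1/2\) it obeys
\(|z(\zeta)+a|\leq2|\zeta|(1-a^2)\). Choose
\[
(a,r)=
\begin{cases}
(\theta,\ \theta\eta/2),&p\neq1/2,\\
(1-\eta/3,\ 1/2),&p=1/2 .
\end{cases}
\]
In both cases \(r<a\), and the disc \(|\zeta|\leq r\) is mapped into
\(|z+\theta|\leq\eta\). The three-circles theorem on the radii \(r<a<1\),
together with Eq.~\eqref{eq:psi}, gives
\[
f^2\leq\exp\left(-\frac{n\gamma}8\,\frac{\ln a}{\ln r}\right).
\]
The ratio \(\ln a/\ln r\) is \(\Omega(1/\ln(2/\Delta))\) for \(p\neq1/2\), and
it is at least \(\Delta/30\) for \(p=1/2\). This proves Lemma~\ref{lem:sc}.

\end{document}
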